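# EFFICIENT APPROXIMATION OF THE SIZE OF THE MAXIMUM OF A REGRESSION FUNCTION

Claude

*Autonomous unpublished manuscript*

Mokkadem and Pelletier [*Ann. Statist.* **35** (2007) 1749–1772] showed that the size $\mu$ of the maximum of a regression function can be sequentially approximated at the parametric rate. We determine when $\mu$ can be approximated as well as if the location $\theta$ of the maximum were known, all observations being counted. We give one algorithm, free of tuning parameters, which achieves this whenever the Hölder smoothness $\beta$ of the function exceeds the order $\kappa$ of its maximum. For all $\beta>0$ and $\kappa\ge2$, we find the exact order of the minimax risk in excess of the risk with known $\theta$. We also find the sharp trade-off between $\mu$ and $\theta$. In particular, no procedure is both efficient for $\mu$ and $N^{1/3}$-consistent for $\theta$ for all strongly concave functions of class $C^3$.

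**1. Introduction.** Let $f$ be an unknown function on $D=[-1,1]^d$, with unique maximizer $\theta$ and maximum $\mu=f(\theta)$. At any level $x\in D$, one can observe a random variable $Z(x)$ with mean $f(x)$. A *procedure* chooses levels $X_1,\dots,X_N$, each a function of the earlier observations and of an independent random seed. It receives observations $Z_k$, distributed as $Z(X_k)$ given the past, and returns approximations $\theta_N$ and $\mu_N$. If $\theta$ were known, averaging $N$ observations at $\theta$ would give

$$\sqrt N(\mu_N-\mu)\xrightarrow{\mathcal D}\mathcal N(0,\sigma^2),\qquad \sigma^2=\operatorname{Var}Z(\theta).\tag{1}$$

We call a sequence of procedures *efficient* at $f$ if (1) holds.

The approximation of $\theta$ goes back to Kiefer and Wolfowitz [8] and Blum [3]. For $\beta$-smooth strongly concave functions, its optimal rate is $N^{(\beta-1)/(2\beta)}$ (Chen [4], Polyak and Tsybakov [13]).

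The approximation of $\mu$ was first studied by Mokkadem and Pelletier [11], for functions of class $C^3$ with negative definite Hessian at $\theta$. They add $\delta$ observations to the $2d$ used in each step of the Kiefer–Wolfowitz–Blum algorithm, and obtain a joint central limit theorem with rates $N^{1/3}$ and $N^{1/2}$. Their companion algorithm is efficient relative to the added observations. Relative to all $N$ observations, its asymptotic variance is $(1+2d/\delta)\sigma^2$.

Belitser, Ghosal and van Zanten [2] then reached both optimal rates for every $\beta>2$. Akhavan, Pontil and Tsybakov [1] proved that $\mathbb E|\mu_N-\mu|=O(N^{-1/2})$ for strongly concave functions with $\beta\ge2$. For strongly concave functions of class $C^3$, Wu et al. [16] obtained the variance $[(k^2+1)/(k^2-1)]^2\sigma^2$, where $k>1$ is a design parameter, with the rate $N^{1/3-\varepsilon}$ for $\theta$; see also [10]. All these results require a nondegenerate maximum, and none shows how much must be lost through not knowing $\theta$.

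Our aim is to determine this loss. We measure the flatness of the maximum by an exponent $\kappa\ge2$ such that, for some $\lambda>0$,

$$\mu-f(x)\ge\lambda|x-\theta|^\kappa,\tag{2}$$

where $|\cdot|$ is the supremum norm. A nondegenerate maximum corresponds to $\kappa=2$.

Our algorithm groups the observations into blocks $2^k\le N<2^{k+1}$. Each block opens with a search for $\theta$, defined in Section 2, with a budget of $\lfloor 2^k/(k+1)\rfloor$ observations. We let $\theta_N$ be the output of the last completed search. The other observations of the block are taken at $\theta_N$, and each of them updates the companion

$$\mu_N=\Big(1-\frac1{t_N}\Big)\mu_{N-1}+\frac1{t_N}Z_N,\tag{3}$$

where $t_N$ counts the observations made so far outside the searches. During a search, $\mu_N$ does not change. We prove that (3) is efficient whenever $\kappa<\beta$, although neither exponent is known.

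We then show that, for Gaussian observations, the minimax quadratic risk for $\mu$ is $(1+\eta)\sigma^2/N$, with $\eta$ of the exact order

$$\eta_N=\begin{cases}N^{-(\beta-\kappa)/(2\beta\kappa-\beta-\kappa)},&\text{if }\kappa\le\beta,\\[2pt] N^{d(\kappa-\beta)/(2\beta\kappa+d(\kappa-\beta))},&\text{if }\kappa\ge\beta.\end{cases}\tag{4}$$

(The values $2<\kappa<\min\{\beta,4\}$ reduce to $\kappa=2$.)

Finally, one would like a procedure that is efficient for $\mu$ and rate-optimal for $\theta$ at once. We prove that none exists. A procedure with relative excess risk $\eta$ for $\mu$ can do no better for $\theta$, up to a constant, than a procedure with only $\eta N$ observations. So reserving separate observations for the two parameters, as proposed in [11], is optimal in order.

**2. Assumptions and main results.** We first define the classes of functions. Cubes have sides parallel to the axes, and the *radius* of a cube is half its side.

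DEFINITION 1. Let $\beta,L>0$, and let $\ell_\beta$ be the largest integer less than $\beta$. For a cube $Q$, we write $f\in\mathcal H(\beta,L,Q)$ if the partial derivatives of $f$ of orders $1,\dots,\ell_\beta$ are bounded by $L$ on $Q$, and those of order $\ell_\beta$ satisfy
$$|\partial^\alpha f(x)-\partial^\alpha f(y)|\le L|x-y|^{\beta-\ell_\beta}\qquad\text{on }Q.$$
The class $\mathcal F=\mathcal F(\beta,\kappa,L,\lambda)$ consists of the $f\in\mathcal H(\beta,L,D)$ such that $|\theta|\le1/2$ and (2) holds on $D$.

Set
$$\rho=\frac{\kappa(\beta-1)}{2\beta(\kappa-1)}\quad\text{if }\kappa\le\beta,\qquad\qquad \rho=\Big(2+\frac d\beta-\frac d\kappa\Big)^{-1}\quad\text{if }\kappa\ge\beta.$$
Thus $\rho>1/2$ exactly when $\kappa<\beta$. We shall use the following assumptions.

(A1) For all $s>0$, $\sup\{f(x):|x-\theta|\ge s\}<\mu$.

(A2) There exist $\beta>\kappa\ge2$, $L,\lambda>0$ and a cube $Q^*\subset D$ centered at $\theta$ such that $f\in\mathcal H(\beta,L,Q^*)$ and (2) holds on $Q^*$.

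(A3) The variables $[Z(x)-f(x)]^2$, $x\in D$, are uniformly integrable, and $x\mapsto\operatorname{Var}Z(x)$ is continuous at $\theta$.

(A4) $Z(x)$ is $\mathcal N(f(x),\sigma^2)$-distributed, with $\sigma>0$.

(A5) $\beta>0$, $\kappa\ge2$, $\kappa\notin\,]2,\min\{\beta,4\}[$, and $L/\lambda$ exceeds a constant depending only on $d,\beta,\kappa$.

*Comments on the assumptions.* (1) Assumptions (A1)–(A3) serve for the limit theorem, and (A4)–(A5) for the optimality results. No concavity is required, and (A1)–(A2) impose no regularity away from $\theta$.

(2) If $f$ is of class $C^3$ near an interior $\theta$ with negative definite Hessian, as in [11], then (A2) holds with $(\beta,\kappa)=(3,2)$. By Łojasiewicz's inequality, (A2) also holds whenever $f$ is analytic near an interior $\theta$, however degenerate the Hessian.

(3) The interval excluded in (A5) contains no new case. Let $2<\kappa<\min\{\beta,4\}$ and $f\in\mathcal F$. For $|v|=1$ and $0<s\le1/2$, Taylor's formula gives
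$$2\lambda s^\kappa\le2\mu-f(\theta+sv)-f(\theta-sv)\le-s^2v^TD^2f(\theta)v+Cs^{\min\{\beta,4\}}.$$
Taking $s$ small and fixed, we see that $D^2f(\theta)$ is negative definite, uniformly on $\mathcal F$. Using Taylor's formula near $\theta$ and (2) elsewhere, we get $\mathcal F\subset\mathcal F(\beta,2,L,\lambda')$ for some $\lambda'>0$. Conversely, $\mathcal F(\beta,2,L,2^{\kappa-2}\lambda)\subset\mathcal F$. So Theorems 2 and 3 hold for these classes with $\kappa$ replaced by $2$.

In the framework of [11], efficiency can be reached by a small change.

PROPOSITION 1. *Let the assumptions of Theorem 3 in* [11] *hold with $c_n=c_0n^{-1/6}$. Let $\overline\theta_n$ be the averaged Kiefer–Wolfowitz–Blum sequence, and $\mathcal G$ the Gaussian limit law of $n^{1/3}(\overline\theta_n-\theta)$. At step $n$, take $\delta_n$ additional observations at $\overline\theta_n$, where $\delta_n\to\infty$ and $\delta_n\le n^{1/4}$. Let $\overline\mu_n$ be the mean of all additional observations, and set $N_n=\sum_{k\le n}(2d+\delta_k)$. Then*
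$$\big(n^{1/3}(\overline\theta_n-\theta),\ \sqrt{N_n}(\overline\mu_n-\mu)\big)\xrightarrow{\mathcal D}\mathcal G\otimes\mathcal N(0,\sigma^2).$$

We now define the search used in (3). Given $\ell\ge1$ and a cube $Q$ of radius $h$, let $\Pi_Qv$ be the polynomial of degree at most $\ell$ in each variable which agrees with $v$ on the regular grid of $(\ell+1)^d$ nodes of $Q$. By scaling, there are increasing constants $A_\ell\ge(\ell+1)^d$, depending only on $\ell$ and $d$, such that

$$\sup_Q|\Pi_Qv|+h\sup_Q|\nabla\Pi_Qv|_1\le A_\ell\max_{\rm nodes}|v|,\tag{5}$$

where $|\cdot|_1$ is the $\ell^1$ norm. An *$m$-fit* on $Q$ is obtained by taking $m$ new observations at each node and interpolating their averages.

For $x\in Q$, let $Q[x,h]$ be the subcube of $Q$ of radius $h$ whose center is nearest to $x$ in each coordinate (or $Q$ itself, if $h$ exceeds its radius). It contains every point of $Q$ within distance $h$ of $x$. Ties between maximizers are broken lexicographically.

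For a budget $n$, set $\Lambda=\log n$ and
$$\ell=\max\{l:A_l\le\Lambda\},\quad J=\lceil\Lambda\rceil,\quad m=\Big\lfloor\frac n{4\Lambda^2}\Big\rfloor,\quad h_j=4^{-j}e^{-\sqrt\Lambda},\quad\nu=\frac{2\Lambda^4}{\sqrt n}.$$

- *Step 0.* Split $D$ into $\lceil n^{1/(4d)}\rceil^d$ equal cubes and take $\lceil\sqrt n\rceil$ observations at each center. Let $x_0$ be the center with the largest average. Set $Q_0=D$ and $G_0=0$.
- *Step $j$, for $1\le j\le J$.* Set $Q_j=Q_{j-1}[x_{j-1},h_j]$, and let $P_j$ be an $m$-fit on $Q_j$. Set
$$G_j=\begin{cases}G_{j-1},&\text{if }\sup_{Q_j}|\nabla(G_{j-1}-P_j)|_1\le2\nu/h_j,\\ P_j,&\text{otherwise,}\end{cases}\tag{6}$$
and let $x_j$ maximize $G_j$ on $Q_j$.

The output is $x_J$. The number of observations is nonrandom, and is at most $n$ for large $n$. For the finitely many other $n$, the search returns $0$ without observing. Successive local polynomial fits were used in [2], and the rule (6) is a sequential form of Lepski's method [9].

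THEOREM 1. *Let $(\mu_N)$ be defined by* (3), *and assume* (A1)–(A3). *Then*
$$\sqrt N(\mu_N-\mu)\xrightarrow{\mathcal D}\mathcal N(0,\sigma^2)\qquad\text{and}\qquad|\theta_N-\theta|=O\bigg(\Big[\frac{\log^{11}N}N\Big]^{\frac{\beta-1}{2\beta(\kappa-1)}}\bigg)\quad a.s.$$

*Comments on Theorem* 1. The algorithm uses none of $\beta,\kappa,L,\lambda,\sigma$. The power of the logarithm has not been optimized, but Theorem 4 shows that some loss for $\theta$ is unavoidable. If $f$ is defined on $\mathbb R^d$ and (A1)–(A3) hold there, the same proof applies when Step 0 starts from $[-\Lambda,\Lambda]^d$.

We turn to the minimax risk over all procedures with $N$ observations,
$$\mathcal R_N=\inf\ \sup_{f\in\mathcal F}\mathbb E_f(\mu_N-\mu)^2.$$

THEOREM 2. *Assume* (A4) *and* (A5), *and let $\eta_N$ be defined by* (4). *There exist $c,C>0$ such that, for all large $N$,*
$$\frac{\sigma^2}N(1+c\,\eta_N)\le\mathcal R_N\le\frac{\sigma^2}N(1+C\eta_N).$$

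*Comments on Theorem* 2. (1) The ratio $N\mathcal R_N/\sigma^2$ tends to $1$ if $\kappa<\beta$, stays bounded away from $1$ and $\infty$ if $\kappa=\beta$, and tends to infinity if $\kappa>\beta$.

(2) For $\kappa=2\le\beta$, we have $\eta_N=N^{-(\beta-2)/(3\beta-2)}$, which is $N^{-1/7}$ when $\beta=3$. In this case the lower bounds use only strongly concave functions, so assuming strong concavity does not change the order.

(3) The constants $c$ and $C$ are not sharp, and $C$ grows exponentially with $d$.

Let $\mathcal P_N(\eta)$ be the set of procedures with $N$ observations such that

$$\sup_{f\in\mathcal F}\mathbb E_f(\mu_N-\mu)^2\le(1+\eta)\sigma^2/N.\tag{7}$$

THEOREM 3. *Assume* (A4), (A5) *and $\kappa<\beta$. There exist $c,C>0$ such that, for all large $N$ and all $\eta\in[C\eta_N,1]$,*
$$c\,(\eta N)^{-\frac{\beta-1}{2\beta(\kappa-1)}}\le\inf_{\mathcal P_N(\eta)}\ \sup_{f\in\mathcal F}\mathbb E_f|\theta_N-\theta|\le C(\eta N)^{-\frac{\beta-1}{2\beta(\kappa-1)}}.$$

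*Comments on Theorem* 3. By Theorem 2, the lower limit on $\eta$ is optimal up to a constant. For $(\beta,\kappa)=(3,2)$, the best rate for $\theta$ falls from $N^{1/3}$ to $N^{2/7}$ as $\eta$ decreases from $1$ to its smallest possible order.

Theorems 2 and 3 are uniform in $f$, whereas the results of [11] concern a fixed $f$. The obstructions persist for fixed functions.

THEOREM 4. *Assume* (A4), *and consider any sequence of procedures indexed by $N$.*

(1) *For every integer $p\ge3$, there is a strongly concave $f\in C^p(D)$ with $|\theta|<1/2$ for which either* (1) *fails or $N^{(p-1)/(2p)}(\theta_N-\theta)$ is not bounded in probability.*

(2) *There is a strongly concave $f$ with Lipschitz gradient and $|\theta|<1/2$ for which* (1) *fails.*

*Comments on Theorem* 4. In Proposition 1, $\delta_n$ may grow arbitrarily slowly, so efficiency is compatible with every rate $o(N^{1/3})$ for $\theta$. Part (1) shows that it is not compatible with $N^{1/3}$ itself. Part (2) shows that $\kappa<\beta$ cannot be weakened to $\kappa\le\beta$ in Theorem 1, whatever the algorithm. We do not know whether the function in part (2) can be taken of class $C^2$.

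**3. Proofs.** Section 3.1 contains two lemmas on polynomial fits. Proposition 1 and Theorem 1 are proved in Section 3.2. Sections 3.3 and 3.4 give the upper and lower bounds in Theorems 2 and 3, and Section 3.5 gives the proof of Theorem 4.

The positive constants $c,C$ may change from line to line. In Sections 3.3 and 3.4 they are uniform on $\mathcal F$. We set $\xi_k=Z_k-f(X_k)$, and write $\theta(g)$ and $\mu(g)$ for the location and size of the maximum of $g$.

3.1. *Preliminary results on polynomial fits.*

LEMMA 1 [Error of a fit]. *Let $Q$ have radius $h$, $f\in\mathcal H(\beta,L,Q)$ and $\ell\ge\ell_\beta$. If $|v-f|\le\omega$ at the nodes, then $P=\Pi_Qv$ satisfies*
$$\sup_Q|P-f|\le A_\ell(C_0h^\beta+\omega),$$
*where $C_0=C_0(d,\beta,L)$. If $\beta>1$, the same bound holds for $h\sup_Q|\nabla(P-f)|_1$.*

PROOF. Let $T$ be the Taylor polynomial of $f$ of order $\ell_\beta$ at the center of $Q$. On $Q$ we have $|f-T|\le Ch^\beta$ and, if $\beta>1$, $h|\nabla(f-T)|_1\le Ch^\beta$. Since $P-f=\Pi_Q(v-T)-(f-T)$, the lemma follows from (5). $\square$

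LEMMA 2 [Maximizer of a fit]. *Suppose that $\theta\in Q$, that* (2) *holds on $Q$, and that $\sup_Q|\nabla(P-f)|_1\le\gamma$. If $x$ maximizes $P$ on $Q$, then*
$$|x-\theta|\le(\gamma/\lambda)^{1/(\kappa-1)}\qquad\text{and}\qquad\mu-f(x)\le\gamma(\gamma/\lambda)^{1/(\kappa-1)}.$$

PROOF. Since $P(x)\ge P(\theta)$,
$$\lambda|x-\theta|^\kappa\le\mu-f(x)\le(f-P)(\theta)-(f-P)(x)\le\gamma|x-\theta|.\qquad\square$$

3.2. *Proof of Proposition* 1 *and Theorem* 1.

PROOF OF PROPOSITION 1. Lemma 9 and the proof of Lemma 10 in [11] give $|\overline\theta_k-\theta|^2=O(k^{-2/3}\log\log k)$ a.s. Hence $b_k=\mu-f(\overline\theta_k)$ satisfies $\sum\delta_kb_k^2<\infty$ a.s. Set $S_n=\sum_{k\le n}\delta_k\sim N_n$. For each $K$, the Cauchy–Schwarz inequality gives
$$\limsup_n S_n^{-1/2}\sum_{k\le n}\delta_kb_k\le\Big(\sum_{k>K}\delta_kb_k^2\Big)^{1/2},$$
so the left-hand side is zero a.s. Given the whole sequence $(\overline\theta_k)$, the errors of the additional observations are independent and centered, with variance $\sigma^2$ and bounded moments of some order greater than $2$. Lyapounov's theorem, applied conditionally, gives the second limit and its independence from the first. $\square$

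LEMMA 3 [Accuracy of the search]. *Under* (A1)–(A3), *for large $n$, with probability at least $1-C/\log^2n$,*
$$x_J\in Q^*\qquad\text{and}\qquad\mu-f(x_J)\le C(n^{-1}\log^{10}n)^\rho.$$

PROOF. Set $\omega=\Lambda^3/\sqrt n$, so that $\nu=2\Lambda\omega$. We work on the event that all averages of Step 0 have error at most $n^{-1/16}$ and all later averages have error at most $\omega$. The variances are bounded, so by Chebyshev's inequality the complement has probability at most
$$Cn^{-1/8}+CJ\Lambda/(m\omega^2)\le C\Lambda^{-2}.$$

Comparing $x_0$ with the center nearest to $\theta$ gives $\mu-f(x_0)\le2n^{-1/16}+Cn^{-1/(4d)}$. For large $n$, (A1) implies $x_0\in Q^*$, and then (2) gives $|x_0-\theta|\le n^{-c}\le h_1$. Thus $\theta\in Q_1\subset Q^*$. The cubes $Q_j$ are nested and $\ell\to\infty$, so Lemma 1 yields

$$\sup_{Q_j}|\nabla(P_j-f)|_1\le\Lambda(C_0h_j^\beta+\omega)/h_j,\qquad1\le j\le J.\tag{8}$$

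Let $j^*$ be the first $j\ge1$ with $C_0h_j^\beta\le\omega$. For large $n$ we have $2\le j^*\le J$, and so $h_{j^*}^\beta\asymp\omega$.

In both cases of (6), $\sup_{Q_j}|\nabla(G_j-P_j)|_1\le2\nu/h_j$. With (8), this gives

$$\sup_{Q_j}|\nabla(G_j-f)|_1\le C\Lambda h_j^{\beta-1},\qquad 1\le j\le j^*.\tag{9}$$

If $j\le j^*$ and $\theta\in Q_j$, Lemma 2 gives
$$|x_j-\theta|\le h_j(C\Lambda h_j^{\beta-\kappa})^{1/(\kappa-1)}\le h_{j+1},$$
because $\Lambda h_1^{\beta-\kappa}\to0$. By induction, $\theta\in Q_{j^*}$.

For $j\ge j^*$, the right-hand side of (8) is at most $\nu/h_j$. Hence $|\nabla(G_{j^*}-f)|_1\le3\nu/h_{j^*}$ on $Q_{j^*}$. For $j>j^*$ it follows that
$$\sup_{Q_j}|\nabla(G_{j^*}-P_j)|_1\le\frac{3\nu}{h_{j^*}}+\frac\nu{h_j}\le\frac{2\nu}{h_j}.$$
Therefore $G_j=G_{j^*}$ for all $j\ge j^*$. Since $x_{j-1}\in Q_j\subset Q_{j^*}$ for $j>j^*$, the point $x_J$ maximizes $G_{j^*}$ on $Q_{j^*}$. By (9) and $\beta\ge2$, Lemma 2 applies on this cube with $\gamma=C(\Lambda^2\omega)^{(\beta-1)/\beta}$, which gives the result. $\square$

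PROOF OF THEOREM 1. The conclusion of Lemma 3 fails in block $k$ with probability $O(k^{-2})$. By the Borel–Cantelli lemma, almost surely $\theta_N\in Q^*$ for large $N$, and
$$\mu-f(\theta_N)=O\big([N^{-1}\log^{11}N]^\rho\big).$$
With (2), this proves the second assertion.

Let $I_N$ be the nonrandom set of ranks $k\le N$ outside the searches. Its cardinality is $t_N=N-O(N/\log N)$, and
$$\mu_N-\mu=\frac1{t_N}\sum_{k\in I_N}\xi_k-\frac1{t_N}\sum_{k\in I_N}[\mu-f(\theta_k)].$$
Since $\rho>1/2$, the last term is $o(N^{-1/2})$ a.s. The $\xi_k$ in the first sum are martingale differences. By (A3), their conditional variances tend to $\sigma^2$ a.s., and they satisfy the conditional Lindeberg condition. The martingale central limit theorem ([7], Corollary 3.1) gives (1). $\square$

3.3. *Upper bounds in Theorems* 2 *and* 3. Here $\ell=\max\{1,\ell_\beta\}$, and $\|\cdot\|_q$ is the $L^q(\mathbb P_f)$ norm. The next lemma applies the median elimination of Even-Dar, Mannor and Mansour [5] to polynomial fits.

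LEMMA 4 [Elimination]. *Assume* (A4). *Let $Q\subset D$ have radius $r$, and let $0<\varepsilon\le1$. There is a procedure with at most $C\varepsilon^{-2}(1+r\varepsilon^{-1/\beta})^d$ observations whose output $x\in Q$ satisfies*
$$\big\|\max_Qf-f(x)\big\|_q\le C_q\,\varepsilon$$
*for all $q\ge1$ and $f\in\mathcal H(\beta,L,D)$.*

PROOF. Split $Q$ dyadically into $M=2^I\le C(1+r\varepsilon^{-1/\beta})^d$ equal cubes $R$ of radius at most $\varepsilon^{1/\beta}$. Set $v_R=\max_R\Pi_Rf$. By Lemma 1, $|v_R-\max_Rf|\le C\varepsilon$.

In round $i=0,\dots,I-1$, make an $m_i$-fit on each remaining cube, where $m_i=\lceil(3/2)^i\varepsilon^{-2}\rceil$. Let $\hat v_R$ be its maximum on $R$, and keep the half of the cubes with the largest $\hat v_R$. The total cost is at most $C\sum_iM2^{-i}m_i\le CM\varepsilon^{-2}$.

Given the past, (5) shows that each $e_R=|\hat v_R-v_R|$ has $L^q$ norm at most $C_qm_i^{-1/2}$. Let $\bar e$ be the mean of the $e_R$ in the round, and $R^*$ a cube with the largest $v_R$ at its start. Some surviving cube $R$ has $e_R\le2\bar e$. If $R^*$ is dropped, then $\hat v_R\ge\hat v_{R^*}$, so
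$$v_R\ge v_{R^*}-e_{R^*}-2\bar e.$$
Thus the decrease of the largest $v_R$ in round $i$ has $L^q$ norm at most $3C_q(2/3)^{i/2}\varepsilon$. These bounds sum to $O(\varepsilon)$.

Finally, return the maximizer of a $\lceil\varepsilon^{-2}\rceil$-fit on the last cube. By Lemma 1, this loses another $O(\varepsilon)$ in $L^q$. $\square$

For $Q=D$, Lemma 4 gives the error $n^{-\beta/(2\beta+d)}$ with $n$ observations. This conflicts with the lower bound stated for sequential designs in the preprint [12], which is larger by a logarithmic factor. For $\beta\le1$, our bound amounts to applying the method of [5] to a grid.

LEMMA 5 [Search with known exponents]. *Assume* (A4). *For large $n$, there is a procedure with at most $n$ observations whose output $\hat x$ satisfies $\|\mu-f(\hat x)\|_q\le C_qn^{-\rho}$ for all $q\ge1$ and $f\in\mathcal F$.*

For $\kappa\ge\beta$, this rate was obtained up to logarithmic factors by Wang, Balakrishnan and Singh [15], under conditions on level sets.

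PROOF. *The case $\kappa\ge\beta$.* For $0\le j\le J$, set $\varepsilon_j=2^{-j}$ and $\tau_j=2^{(J-j)/d}\varepsilon_j$. Starting from $Q_0=D$, let $x_j$ be the output of Lemma 4 for $(Q_j,\varepsilon_j)$, and set
$$Q_{j+1}=D[x_j,(\tau_j/\lambda)^{1/\kappa}].$$
Stage $j$ costs at most $C2^{j/\rho}2^{(J-j)/\kappa}$ observations. Since $1/\rho\ge2>1/\kappa$, the total is at most $C2^{J/\rho}$. We may therefore choose $J$ with $\varepsilon_J\asymp n^{-\rho}$.

Set $l_j=\max_{Q_j}f-f(x_j)$ and $E_i=\bigcup_{k\le i}\{l_k>\tau_k\}$. Let $j$ be the first index less than $J$ with $l_j>\tau_j$, or $j=J$ if there is none. By (2) and induction, $\theta\in Q_j$, so $\mu-f(x_j)=l_j$. Also $f(x_i)\ge f(x_{i-1})-l_i$, because $x_{i-1}\in Q_i$. Hence
$$\mu-f(x_J)\le l_J+\sum_{i<J}l_i\mathbf 1_{E_i}.$$
Markov's inequality of order $4qd$ gives $\mathbb P(E_i)\le C_q2^{-4q(J-i)}$. Therefore
$$\|l_i\mathbf 1_{E_i}\|_q\le\|l_i\|_{2q}\,\mathbb P(E_i)^{1/(2q)}\le C_q2^{-(J-i)}\varepsilon_J,$$
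and $\hat x=x_J$ has the required property.

*The case $\kappa<\beta$.* We have $f\in\mathcal H(\kappa,CL,D)$. With half of the budget, the first case gives a point $x$ such that $\|\mu-f(x)\|_s\le C_sn^{-1/2}$ for all $s$. Set $h=n^{-1/(2\beta)}$ and $Q=D[x,h]$. By (2),
$$\mathbb P(\theta\notin Q)\le C_s(n^{-1/2}h^{-\kappa})^s\qquad\text{for all }s.$$
So this probability decreases faster than any power of $n$, while $\mu-f$ is uniformly bounded on $D$.

Use the other half of the budget for one fit $P$ on $Q$, and let $\hat x$ maximize $P$ on $Q$. By Lemma 1, $\gamma=\sup_Q|\nabla(P-f)|_1$ satisfies $\|\gamma\|_s\le C_sn^{-(\beta-1)/(2\beta)}$ for all $s$. Lemma 2, applied on $\{\theta\in Q\}$, completes the proof. $\square$

Now take $n\le N/2$, set $\theta_N=\hat x$, and let $\mu_N$ be the mean of $N-n$ new observations at $\hat x$. Then
$$\mathbb E_f(\mu_N-\mu)^2=\frac{\sigma^2}{N-n}+\mathbb E_f[\mu-f(\hat x)]^2\le\frac{\sigma^2}N+\frac{2\sigma^2n}{N^2}+Cn^{-2\rho},$$
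and $\mathbb E_f|\theta_N-\theta|\le Cn^{-\rho/\kappa}$ by (2). Note that $\eta_NN=N^{2/(2\rho+1)}$ if $\kappa\le\beta$, and $\eta_N=N^{1-2\rho}$ if $\kappa\ge\beta$. The upper bound in Theorem 2 follows with $n=\lfloor\eta_NN/2\rfloor$ in the first case and $n=\lfloor N/2\rfloor$ in the second. The one in Theorem 3 follows with $n=\lfloor\eta N/4\rfloor$.

3.4. *Lower bounds in Theorems* 2 *and* 3. Dividing the observations by $\sigma$, we assume from now on that $\sigma=1$. The data consist of the seed and $Z_1,\dots,Z_N$. Their likelihood is proportional to $\exp(-\frac12\sum[Z_k-f(X_k)]^2)$, where the $X_k$ are functions of the data. In particular,

$$\mathrm{KL}(\mathbb P_f,\mathbb P_g)=\tfrac12\,\mathbb E_f\sum_{k=1}^N(f-g)^2(X_k).\tag{10}$$

By Pinsker's inequality, a divergence at most $1/8$ implies a total variation distance at most $1/4$.

3.4.1. *The case $\kappa\le\beta$.* We use two perturbations. An even one forces a nearly efficient procedure to observe mostly where that perturbation is small. Such a procedure then cannot detect an odd one, which moves both $\theta$ and $\mu$.

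LEMMA 6 [Test functions]. *Assume* (A5) *and $\kappa\le\beta$. Let $\varepsilon>0$ be small, and set $w=(\varepsilon/\lambda)^{1/\beta}$. There is a function $F_0$ such that, for all $a\in\{-1,0,1\}$ and $b\in[1,2]$,*
$$g_{a,b}(x)=-F_0(x_1)-\lambda\sum_{i\ge2}x_i^2+\varepsilon\Big[a\sin\frac{x_1}w-b\sin^2\frac{x_1}w\Big]$$
*belongs to $\mathcal F$. Moreover, $\theta(g_{0,b})=0$, $\mu(g_{0,b})=0$, and*
$$\mu(g_{-1,b})\ge0,\qquad\mu(g_{1,b})\ge c\,\varepsilon^{2\rho},\qquad|\theta(g_{1,b})|\ge c\,\varepsilon^{2\rho/\kappa}.$$

PROOF. Choose $B/\lambda$ large and then $c_1>0$ small, both depending only on $\kappa$. Set
$$\gamma=\varepsilon/w=\lambda w^{\beta-1},\qquad\zeta=c_1(\gamma/\lambda)^{1/(\kappa-1)}\le c_1w.$$
Then $\zeta\asymp\varepsilon^{2\rho/\kappa}$ and $\gamma\zeta\asymp\varepsilon^{2\rho}$. By (A5), either $\kappa\in\{2,4,\beta\}$ or $4<\kappa<\beta$. We take, respectively,
$$F_0(s)=B|s|^\kappa\qquad\text{or}\qquad F_0(s)=Bs^2(s-\zeta)^2+\frac{\gamma s^2}{2\zeta}.$$
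In both cases $g_{a,b}\in\mathcal H(\beta,C\lambda,D)$ with $C=C(d,\beta,\kappa)$, and $g_{a,b}(0)=0$. Also $g_{0,b}<0$ away from $0$.

Set $F(s)=-g_{a,b}(s,0,\dots,0)$, and let $s^*$ be its minimizer. It remains to show that $s^*$ is small, that

$$F(s)-F(s^*)\ge\lambda|s-s^*|^\kappa\qquad\text{on }[-1,1],\tag{11}$$

and that $s^*\ge\zeta/2$ and $F(s^*)\le-\gamma\zeta/4$ when $a=1$.

*First case.* The second derivative of $b\sin^2y-a\sin y$ is nonnegative for $|y|\le1/2$, and is at least $-5$ everywhere. For $|s|\ge w/2$, we have
$$\tfrac12F_0''(s)\ge B(w/2)^{\kappa-2}\ge5\varepsilon/w^2.$$
Hence $F-F_0/2$ is convex. By homogeneity and strict convexity, $|s|^\kappa$ exceeds its tangent at $s^*$ by at least $c_\kappa|s-s^*|^\kappa$. This gives (11). Moreover, $B|s^*|^\kappa\le\varepsilon$ because $F(s^*)\le0$. For $a=1$ and $0\le s\le\zeta$,
$$F'(s)=B\kappa s^{\kappa-1}-\gamma\cos(s/w)[1-2b\sin(s/w)]\le-\gamma/2,$$
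which gives the last two claims.

*Second case.* Now $\zeta/w\to0$ and $\tau=\gamma/\zeta^3\to0$ as $\varepsilon\to0$. Write $F(\zeta y)=\zeta^4\Phi(y)$, where
$$\Phi(y)=By^2(y-1)^2+\tau R(y),\qquad R(y)=\frac{y^2}2-\frac w\zeta\Big[a\sin\frac{\zeta y}w-b\sin^2\frac{\zeta y}w\Big].$$
Uniformly in $b$, $R$ converges to $y^2/2-ay$ in $C^2[-2,2]$. This limit equals $0$ at $y=0$ and $1/2-a$ at $y=1$.

Consider the intervals of radius $1/20$ around $0$ and $1$. For small $\varepsilon$, on each of them $\Phi''\ge B$, and $R$ stays within $1/8$ of its limiting value at the center. On the rest of $[-2,2]$, $\Phi\ge c$. So the minimizer $y^*$ of $\Phi$ on $[-2,2]$ lies in the interval around $0$ if $a\le0$, and in the one around $1$ if $a=1$. On that interval $\Phi(y)-\Phi(y^*)\ge B(y-y^*)^2/2$, and outside it $\Phi(y)-\Phi(y^*)\ge\tau/4$. Hence
$$\Phi(y)-\Phi(y^*)\ge4^{-\kappa-1}\tau|y-y^*|^\kappa\qquad\text{on }[-2,2].$$
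Since $\zeta^{4-\kappa}\tau=\lambda c_1^{1-\kappa}$, this gives (11) for $|s|\le2\zeta$, with $s^*=\zeta y^*$.

For $|y|\ge2$ we have $R(y)\ge y^2/2-|y|\ge0$. So, for $2\zeta\le|s|\le1$,
$$F(s)-F(s^*)\ge Bs^4/4\ge\lambda(2|s|)^\kappa\ge\lambda|s-s^*|^\kappa.$$
Finally, if $a=1$, then $y^*\ge1/2$ and $\Phi(y^*)\le\Phi(1)\le-\tau/4$. $\square$

LEMMA 7 [Consequences of near efficiency]. *Assume* (A4), (A5) *and $\kappa\le\beta$. If a procedure satisfies* (7) *with $\eta N\ge C$, then*
$$\sup_{f\in\mathcal F}\mathbb E_f|\theta_N-\theta|\ge c(\eta N)^{-\rho/\kappa}\qquad\text{and}\qquad(\eta N)^{2\rho+1}\ge cN^2.$$

PROOF. Set $u=1/168$, and apply Lemma 6 with $\varepsilon=u(\eta N)^{-1/2}$. Let $X_{k,1}$ be the first coordinate of $X_k$, and set
$$\phi_k=\sin^2(X_{k,1}/w),\qquad\bar\phi=\frac1N\sum_{k=1}^N\phi_k.$$

*Step 1: the design.* We use the argument behind the van Trees inequality (see [6]). Draw $t\sim\mathcal N(0,(\eta N)^{-1})$ and, independently, $b$ with density $p(b)=2\sin^2(\pi b)$ on $[1,2]$. This density has Fisher information $4\pi^2$. Let $f=g_{0,b}+t\in\mathcal F$, so that $\mu=t$.

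Applying $\partial_t+(u/\varepsilon)\partial_b$ to the logarithm of the joint density of $(t,b)$ and the data gives
$$S=\sum_{k=1}^N(1-u\phi_k)\xi_k-\eta Nt+\frac u\varepsilon\frac{p'(b)}{p(b)}.$$
Integration by parts in $t$ and $b$ gives $\mathbb E[(\mu_N-t)S]=1$. The three terms of $S$ are orthogonal, and $(1-u\phi_k)^2\le1-u\phi_k$. Hence
$$\mathbb ES^2\le N\big[1-u\,\mathbb E\bar\phi+(1+4\pi^2)\eta\big].$$
On the other hand, (7) and the Cauchy–Schwarz inequality give $\mathbb ES^2\ge N/(1+\eta)\ge N(1-\eta)$. So $u\,\mathbb E\bar\phi\le42\eta$. We fix a value of $b$ for which $u\,\mathbb E(\bar\phi\mid b)\le42\eta$.

*Step 2: the location.* Write $g_a=g_{a,b}$. Let $\overline{\mathbb P}_a$ be the law of the data when $f=g_a+t$, with $t$ drawn as above. By (10) and convexity of the divergence,
$$\mathrm{KL}(\overline{\mathbb P}_0,\overline{\mathbb P}_{\pm1})\le\tfrac12N\varepsilon^2\,\overline{\mathbb E}_0\bar\phi\le21u=\tfrac18.$$
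So both total variation distances are at most $1/4$, and the measure $\mathbb M=\overline{\mathbb P}_{-1}\wedge\overline{\mathbb P}_0\wedge\overline{\mathbb P}_1$ has mass at least $1/2$. Integrating
$$|\theta_N-\theta(g_0)|+|\theta_N-\theta(g_1)|\ge c\,\varepsilon^{2\rho/\kappa}$$
with respect to $\mathbb M$ proves the first assertion.

*Step 3: the size.* Under hypothesis $a$, the posterior law of $\mu$ is Gaussian, with variance $[(1+\eta)N]^{-1}$ and mean
$$T_a=\mu(g_a)+\frac1{(1+\eta)N}\sum_{k=1}^N[Z_k-g_a(X_k)].$$
It follows from (7) that
$$\overline{\mathbb E}_a(\mu_N-T_a)^2\le\frac{1+\eta}N-\frac1{(1+\eta)N}\le\frac{2\eta}N.$$
Since $g_a$ is affine in $a$, the data cancel in the second difference:
$$T_1+T_{-1}-2T_0=\mu(g_1)+\mu(g_{-1})\ge c\,\varepsilon^{2\rho}.$$
Thus $c^2\varepsilon^{4\rho}\le6\sum_a(\mu_N-T_a)^2$ for all data. Integration with respect to $\mathbb M$ gives $\varepsilon^{4\rho}\le C\eta/N$, which is the second assertion. $\square$

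The first assertion of Lemma 7 is the lower bound in Theorem 3. Since $(\eta_NN)^{2\rho+1}=N^2$, the second shows that (7) cannot hold with $\eta=c'\eta_N$ when $c'$ is small and $N$ is large. This is the lower bound in Theorem 2 for $\kappa\le\beta$.

3.4.2. *The case $\kappa>\beta$.* We use the standard argument of a hidden bump. Let $\psi$ be smooth and supported in the interior of $D$, with $\psi(0)=1$ and $0\le\psi(y)\le1-|y|^2$ on $D$. For small $\varepsilon$, set $w=(\varepsilon/\lambda)^{1/\beta}$ and $r=(\varepsilon/\lambda)^{1/\kappa}/4$. In $[-r,r]^d$, choose disjoint cubes of radius $w$ with centers $z_0,\dots,z_M$, where $M\asymp(r/w)^d$. Set
$$f_0(x)=-2^\kappa\lambda\sum_{j=1}^d(|x_j|-r)_+^\kappa+\varepsilon\psi\Big(\frac{x-z_0}w\Big),$$
$$f_i(x)=f_0(x)+2\varepsilon\psi\Big(\frac{x-z_i}w\Big),\qquad 1\le i\le M.$$
These functions belong to $\mathcal H(\beta,C\lambda,D)$, and $\theta(f_i)=z_i$ for $0\le i\le M$.

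If $|x-z_i|\le w$, then $\mu(f_i)-f_i(x)\ge\varepsilon|x-z_i|^2/w^2\ge\lambda|x-z_i|^\kappa$. Otherwise, since $|x-z_i|\le2r+(|x|-r)_+$,
$$\mu(f_i)-f_i(x)\ge\varepsilon+2^\kappa\lambda(|x|-r)_+^\kappa\ge\lambda|x-z_i|^\kappa.$$
So all the $f_i$ belong to $\mathcal F$.

Under $\mathbb P_{f_0}$, one of the cubes with $i\ge1$ receives at most $N/M$ observations on average. For this $i$,
$$\mathrm{KL}(\mathbb P_{f_0},\mathbb P_{f_i})\le2\varepsilon^2N/M\le CN\varepsilon^{1/\rho},$$
which is at most $1/8$ if $\varepsilon=cN^{-\rho}$. As $\mu(f_i)-\mu(f_0)=\varepsilon$, we get $\mathcal R_N\ge cN^{-2\rho}=c\eta_N/N$. Since $\eta_N\to\infty$ in this case, the proof of Theorem 2 is complete.

3.5. *Proof of Theorem* 4. Fix $r>0$. For a continuous function $g$, let $\overline{\mathbb P}_g$ be the law of the data when $f=g+t$ and $t$ is uniform on $[-r,r]$. Set
$$\hat t=\frac1N\sum_{k=1}^N[Z_k-g(X_k)],\qquad V_g=\sqrt N\,[\mu_N-\mu(g)-\hat t\,].$$
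The next lemma follows the idea of the Hájek–Le Cam convolution theorem (see [14], Chapter 8).

LEMMA 8 [Asymptotic linearity]. *If* (1) *holds at $g+t$ for all $|t|\le r$, then $V_g\to0$ in $\overline{\mathbb P}_g$-probability.*

PROOF. We have $\sqrt N(\mu_N-\mu)=V_g+W$, where $W=\sqrt N(\hat t-t)$. Given the data, $W$ is a standard Gaussian variable conditioned to lie in $[\sqrt N(\hat t-r),\sqrt N(\hat t+r)]$. Since $\hat t-t\to0$ in probability, these endpoints tend to $-\infty$ and $+\infty$. Hence, for each real $s$,
$$\mathbb Ee^{is(V_g+W)}=e^{-s^2/2}\,\overline{\mathbb E}_ge^{isV_g}+o(1).$$
The left-hand side tends to $e^{-s^2/2}$ by (1) and dominated convergence. So $\overline{\mathbb E}_ge^{isV_g}\to1$. $\square$

PROOF OF PART (1). Equip $C^p(D)$ with the largest of the supremum norms of the derivatives of orders $0,\dots,p$. Let $U$ be the open set of functions with $|\theta|<1/2$ whose Hessian has all its eigenvalues in $]-3,-1[$ throughout $D$. Set $v_N=N^{(p-1)/(2p)}$. Suppose that, for every $f\in U$, (1) holds and $v_N(\theta_N-\theta)$ is bounded in probability.

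For an integer $M$, let $U_M$ be the set of $f\in U$ such that, for all $N\ge M$,

$$\mathbb P_f(\sqrt N|\mu_N-\mu|>M)\le\tfrac1{10},\qquad\mathbb P_f(v_N|\theta_N-\theta|>M)\le\tfrac1{10}.\tag{12}$$

For fixed $N$, the law $\mathbb P_f$ is continuous in total variation, and $\mu(f)$ and $\theta(f)$ are continuous. So the sets $U_M$ are closed in $U$, and they cover $U$. By Baire's theorem, some $U_M$ contains a closed ball, of center $g$ and radius $3r$, say.

Let $z$ be the first coordinate of $\theta(g)$. For a constant $K\ge1$, set
$$w=2\Big(\frac K{r\sqrt N}\Big)^{1/p},\qquad\varepsilon=\frac1{10}\sqrt{\frac K{(M+3)N}},\qquad y(x)=\sin\frac{x_1-z}w,$$
$$g_1=g-KN^{-1/2}y^2,\qquad g_2=g_1+\varepsilon y.$$
For large $N$ both perturbations have norm at most $r$. So $g_1+t$ and $g_2+t$ belong to $U_M$ for $|t|\le r$.

The functions $g_1$ and $g$ have the same maximizer and the same maximum. The gradient of $g_2$ at $\theta(g)$ has length $\varepsilon/w$, so
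$$|\theta(g_2)-\theta(g)|\ge\frac{\varepsilon}{3\sqrt d\,w}=c\,K^{1/2-1/p}v_N^{-1},$$
where $c$ does not depend on $K$ or $N$. Since $p\ge3$, we can fix $K$ so that this distance exceeds $2M/v_N$.

The likelihood ratio $d\mathbb P_{g_1+t}/d\mathbb P_{g+t}$ has second moment at most $e^{K^2}$. Hence $\overline{\mathbb P}_{g_1}(E)\le e^{K^2/2}\,\overline{\mathbb P}_g(E)^{1/2}$ for every event $E$. By Lemma 8, $V_g\to0$ in $\overline{\mathbb P}_{g_1}$-probability as well.

Set $\bar\phi=N^{-1}\sum y^2(X_k)$. Under $\mathbb P_{g_1+t}$,
$$\sqrt N(\mu_N-\mu)=V_g+N^{-1/2}\sum_{k=1}^N\xi_k-K\bar\phi.$$
The middle term is standard Gaussian, so it exceeds $2$ in absolute value with probability less than $1/20$. With (12), this gives $\overline{\mathbb P}_{g_1}(K\bar\phi>M+3)\le1/5$ for large $N$. Fix such an $N$, and a value of $t$ for which the same bound holds under $\mathbb P_1=\mathbb P_{g_1+t}$. Set $\mathbb P_2=\mathbb P_{g_2+t}$.

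With $y_k=\varepsilon y(X_k)$, we have under $\mathbb P_1$
$$\log\frac{d\mathbb P_2}{d\mathbb P_1}=\sum_k y_k\xi_k-\frac12\sum_k y_k^2.$$
If $K\bar\phi\le M+3$, then $\sum y_k^2\le1/100$. The first sum then equals $\sum_ky_k\xi_k\mathbf 1\{\sum_{j\le k}y_j^2\le1/100\}$, which is centered with variance at most $1/100$. By Chebyshev's inequality, the latter exceeds $0.32$ in absolute value with probability less than $1/10$. So the log-likelihood ratio is at least $-1/3$ with $\mathbb P_1$-probability at least $7/10$.

Let $E=\{v_N|\theta_N-\theta(g)|\le M\}$. By (12), $\mathbb P_1(E)\ge9/10$, and therefore
$$\mathbb P_2(E)\ge\tfrac6{10}\,e^{-1/3}>\tfrac1{10}.$$
But $v_N|\theta_N-\theta(g_2)|>M$ on $E$, which contradicts (12) for $g_2+t$. $\square$

PROOF OF PART (2). Let $U$ now consist of the functions $g(x)=-F(x_1)-\sum_{i\ge2}x_i^2$ such that $F'$ is Lipschitz, $1\le F''\le3$ a.e., and $|\theta(g)|<1/2$. For the uniform norm, $U$ is an open subset of a complete metric space. Suppose that (1) holds on $U$, and take $r=1$. The functions
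$$\chi_N(g)=\overline{\mathbb E}_g|e^{iV_g}-1|$$
are continuous on $U$, and tend to zero pointwise by Lemma 8.

Fix a smooth odd function $\psi$ supported in $[-1,1]$, with $|\psi|\le1$, $|\psi''|\le1$ and $\psi'(0)>0$. Set
$$c_\psi=\max_y[\psi(y)-y^2]\in\,]0,1],\qquad\chi=|e^{ic_\psi}-1|>0.$$
By Baire's theorem, there is a nonempty open set $O\subset U$ on which $\chi_N\le\chi/10$ for all large $N$. Changing $F''$ on a short interval, we find $g\in O$ such that $F''=2$ near the minimizer $z$ of $F$.

Set $\varepsilon=w^2=1/(2\sqrt N)$, and $g_a=g+a\varepsilon\psi((x_1-z)/w)$ for $a\in\{-1,0,1\}$. For large $N$ these functions belong to $O$, and $\mu(g_{\pm1})=\mu(g)+c_\psi\varepsilon$. Hence $V_{g_1}+V_{g_{-1}}-2V_{g_0}=-c_\psi$ for all data, so that
$$\chi\le|e^{iV_{g_1}}-1|+|e^{iV_{g_{-1}}}-1|+2|e^{iV_{g_0}}-1|.$$
By (10), $\mathrm{KL}(\overline{\mathbb P}_{g_0},\overline{\mathbb P}_{g_{\pm1}})\le1/8$, so the minimum of the three laws has mass at least $1/2$. Integrating with respect to this minimum gives $\chi/2\le4\chi/10$, a contradiction. $\square$
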